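\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem-gl}{Theorem GL}
\newtheorem*{theorem-p}{Theorem P}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ad}{\lvert\partial\rvert}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\bmo}{BMO}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Quasicrystals and the necessity of bounded remainder]{Riesz bases, simple quasicrystals, and the necessity of bounded remainder}
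\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grepstad and Lev proved that a simple quasicrystal gives a Riesz basis of exponentials on every Riemann measurable bounded remainder set of the right measure, and asked whether the bounded remainder property is necessary. We prove that it is, in every dimension, and for all compact and all bounded open sets. For general measurable sets both implications fail, and we find a necessary and sufficient condition in that case too. We also construct a union of two intervals whose discrepancy is unbounded but has bounded mean oscillation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Riesz bases}
Let $S\subset\R^d$ have finite positive measure. We write $e_\lambda(x)=e^{2\pi i\ip{\lambda}{x}}$ and $E(\Lambda)=\{e_\lambda\}_{\lambda\in\Lambda}$. The system $E(\Lambda)$ is a \emph{Riesz sequence} in $L^2(S)$, with bounds $A,B>0$, if
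\[
A\sum|c_\lambda|^2\le\Big\|\sum c_\lambda e_\lambda\Big\|_{L^2(S)}^2\le B\sum|c_\lambda|^2
\]
for all finite sums. It is a \emph{frame} if $\sum|\ip{f}{e_\lambda}|^2$ lies between $A\|f\|^2$ and $B\|f\|^2$ for all $f\in L^2(S)$. A complete Riesz sequence is a \emph{Riesz basis}, and is a frame with the same bounds. By Landau's theorem \cite{Lan,NO}, the frequencies of a Riesz basis on a bounded set $S$ have uniform density $\mes S$.

Exponential Riesz bases exist on finite unions of intervals \cite{KN}. A set without such a basis was constructed in \cite{KNO}, and recently balls and triangles were shown to have none \cite{OC,Wan}. In this paper the frequencies are fixed, and we look for all the sets $S$ on which they give a Riesz basis.

\subsection{Quasicrystals}
Consider a lattice $\Gamma\subset\R^d\times\R$ which each of the two coordinate projections $p_1,p_2$ maps injectively onto a dense set. A bounded \emph{window} $W\subset\R$ determines the model set
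\[
\Lambda(\Gamma,W)=\{p_1(\gamma):\gamma\in\Gamma,\ p_2(\gamma)\in W\}.
\]
When the window is an interval $I=[a,b)$ or $(a,b]$, this set is a \emph{simple quasicrystal}.

After a linear change of variable in each factor \cite[Section 4]{GL}, the dual lattice takes the form
\begin{equation}\label{eq:special}
\Gamma^*=\{(m+n\alpha,\ n+\ip{\beta}{m+n\alpha}):m\in\Z^d,\ n\in\Z\},
\end{equation}
where $\alpha,\beta\in\R^d$ and $1,\alpha_1,\dots,\alpha_d$ are rationally independent. We assume \eqref{eq:special} throughout, with no loss of generality. Then $\det\Gamma=1$, and $\Lambda=\Lambda(\Gamma,I)$ has density $|I|$.

Matei and Meyer \cite{MM} showed that $E(\Lambda)$ is a frame on every compact set of measure less than $|I|$, and a Riesz sequence on every open set of measure greater than $|I|$. At the critical measure the answer is arithmetical.

\subsection{Bounded remainder sets}
For a bounded measurable set $S$ put
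\[
\chi_S(x)=\sum_{m\in\Z^d}\1_S(x+m),\qquad
D_n(S,x)=\sum_{k=0}^{n-1}\chi_S(x+k\alpha)-n\mes S.
\]
One calls $S$ a \emph{bounded remainder set} (BRS) if $\sup_n\|D_n(S,\cdot)\|_{L^\infty}<\infty$. A bounded set with null boundary is called \emph{Riemann measurable}. Extending the one-dimensional work of Kozma and Lev \cite{KL}, Grepstad and Lev proved the following.

\begin{theorem-gl}[{\cite[Theorems 1.1 and 5.1]{GL}}]
Let $\Lambda=\Lambda(\Gamma,I)$, and let $S$ be Riemann measurable. If $S$ is a BRS of measure $|I|$, then $E(\Lambda)$ is a Riesz basis in $L^2(S)$. If $|I|\notin p_2(\Gamma)$, then $E(\Lambda)$ is not a Riesz basis in $L^2(S)$.
\end{theorem-gl}

They asked whether the bounded remainder property is necessary \cite[Section 10.1]{GL}. Their method gives only that the discrepancy belongs to $\bmo$, and they also asked whether a discrepancy sequence in $\bmo$ can be unbounded. For a single interval it cannot \cite{KL}.

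\subsection{Results}
Our main result answers the first question. It applies to all compact sets and all bounded open sets. Riemann measurable sets are included, since they differ from their closures by null sets.

\begin{theorem}\label{thm:main}
Let $\Lambda=\Lambda(\Gamma,I)$ be a simple quasicrystal, and let $S\subset\R^d$ be compact, or bounded and open. The following are equivalent:
\begin{enumerate}
\item $E(\Lambda)$ is a Riesz basis in $L^2(S)$;
\item $\mes S=|I|$ and $S$ is a bounded remainder set;
\item $\mes S=|I|$ and, up to null sets, $S$ can be cut into finitely many Riemann measurable pieces which can be translated by vectors of $p_1(\Gamma^*)$ so as to partition a parallelepiped spanned by vectors of $p_1(\Gamma^*)$.
\end{enumerate}
\end{theorem}

Enstad and van Velthoven \cite{EV} proved that an exponential frame or Riesz sequence of critical density is a Riesz basis if its frequency set is repetitive, as simple quasicrystals are. Together with their result, Theorem \ref{thm:main} also determines the compact or bounded open sets of measure $|I|$ on which $E(\Lambda)$ is a frame, or a Riesz sequence. This was asked in \cite[Section 10.2]{GL}.

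The necessary conditions extend to non-simple quasicrystals, and the arithmetical one needs no assumption on $S$.

\begin{theorem}\label{thm:window}
Let $W$ be a finite union of intervals $[a_j,b_j)$, or of intervals $(a_j,b_j]$, with disjoint closures. Suppose that $E(\Lambda(\Gamma,W))$ is a Riesz basis in $L^2(S)$, where $S$ is any set of finite positive measure. Then:
\begin{enumerate}
\item there is a permutation $\sigma$ such that $b_{\sigma(j)}-a_j\in p_2(\Gamma)$ for all $j$;
\item if $S$ is compact, or bounded and open, then $S$ is a BRS.
\end{enumerate}
\end{theorem}

For simple quasicrystals we can describe all the measurable sets $S$, bounded or not. Let $X=\R^{d+1}/\Gamma^*$. This torus has volume one, and its characters are indexed by $\Gamma$.

\begin{theorem}\label{thm:meas}
Let $\Lambda=\Lambda(\Gamma,I)$, and let $S\subset\R^d$ have finite positive measure. Then $E(\Lambda)$ is a Riesz basis in $L^2(S)$ if and only if the following three conditions hold:
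\begin{enumerate}
\item $\mes S=|I|$;
\item for some $\delta>0$, the set $S\cap(S+p_1(\gamma^*))$ is null whenever $\gamma^*\in\Gamma^*$ and $0<|p_2(\gamma^*)|<\delta$;
\item there are real functions $u,v\in L^\infty(X)$, with $\|u\|_\infty<1/4$, such that
\begin{equation}\label{eq:crit}
\widehat{\1}_S(p_1(\gamma))=2\pi|p_2(\gamma)|\,\widehat v(\gamma)-2\pi i\,p_2(\gamma)\,\widehat u(\gamma)
\end{equation}
for all $\gamma\in\Gamma$ with $0<|p_2(\gamma)|\le1$.
\end{enumerate}
\end{theorem}

Condition (ii) is automatic when $S$ is bounded.

\subsection{Examples}
The topological assumption in Theorem \ref{thm:main} is needed in both directions.

\begin{theorem}\label{thm:ex}
Let $\Lambda=\Lambda(\Gamma,I)$ with $|I|\in p_2(\Gamma)$. There are bounded measurable sets $S_1,S_2$ of measure $|I|$ such that:
\begin{enumerate}
\item $S_1$ is a BRS, but $E(\Lambda)$ is not a Riesz basis in $L^2(S_1)$;
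\item $E(\Lambda)$ is a Riesz basis in $L^2(S_2)$, but $S_2$ is not a BRS.
\end{enumerate}
\end{theorem}

The next example answers the second question of Grepstad and Lev. It shows that Theorem \ref{thm:main} cannot be deduced from the $\bmo$ condition.

\begin{theorem}\label{thm:bmo}
Let $d=1$. For every irrational $\alpha$ there is a union $S$ of two intervals such that, for every $x$, the sequence $\{D_n(S,x)\}$ is unbounded and belongs to $\bmo$.
\end{theorem}

Taking $S\times[0,1)^{d-1}$ gives such an example in any dimension.

\subsection{Outline}
Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:dual} we extend the duality principle of Matei and Meyer to measurable sets. As in \cite{KL,GL}, it turns the problem into one about real frequencies.

The main new step is in Section \ref{sec:ap}. The frequencies of a Riesz basis on an interval may have unbounded discrepancy, as the sequence $k+\log^+|k|$ shows \cite[Section 4]{OS}. We prove that this cannot happen when they are almost periodic. The proof uses weighted norm inequalities rather than entire functions, which is why it works on several intervals. Theorems \ref{thm:main} and \ref{thm:window} are completed in Section \ref{sec:main}, and Theorem \ref{thm:meas} is proved in Section \ref{sec:meas}. The examples occupy Sections \ref{sec:ex} and \ref{sec:bmo}, and Section \ref{sec:open} lists what remains open.

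\section{Preliminaries}\label{sec:prelim}

\subsection{Limits of Riesz bases}
We use a simple case of Beurling's weak limits.

\begin{lemma}\label{lem:limit}
Let $\Lambda_n$ be subsets of a fixed uniformly discrete set, with $\1_{\Lambda_n}\to\1_\Lambda$ pointwise. If each $E(\Lambda_n)$ is a Riesz basis in $L^2(S)$ with bounds $A,B$, then so is $E(\Lambda)$.
\end{lemma}

\begin{proof}
The inequalities for finite sums clearly pass to the limit. If $f\in L^2(S)$ has bounded support, then $|\ip{f}{e_\lambda}|^2$ is summable over any uniformly discrete set. So the frame inequalities for $f$ pass to the limit by dominated convergence. They extend to all $f$ by density, and hence $E(\Lambda)$ is complete.
\end{proof}

\subsection{Dual model sets}
For $z\in X$ and $t\in\R$ put $z_t=z-(0,t)$. This flow is ergodic, since $p_2(\gamma)\ne0$ for nonzero $\gamma\in\Gamma$. For $S\subset\R^d$ define
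\[
\Sigma(S,z)=\{p_2(y):y\in z+\Gamma^*,\ p_1(y)\in S\}.
\]
This is the set of times $t$ at which $z_t$ lies in the image of $S\times\{0\}$ in $X$. In particular $\Sigma(S,z_t)=\Sigma(S,z)-t$. When $z=(x,0)$ we write $\Sigma(S,x)$. A translation invariant property of these sets holds for a.e.\ $z\in X$ if and only if it holds for a.e.\ $x\in\R^d$.

We recall two standard facts (see \cite[Section 2.3]{GL}). If $V$ is bounded, then $\Sigma(V,z)$ is uniformly discrete. If $V$ is Riemann measurable, then $\Sigma(V,z)$ has uniform density $\mes V$ for every $z$.

\subsection{Discrepancy}
The bounded remainder property can be read off from the dual model sets. Below, $J$ always denotes a bounded interval.

\begin{lemma}\label{lem:brs}
A bounded measurable set $S$ is a BRS if and only if
\begin{equation}\label{eq:disc}
\sup_J\big|\#(\Sigma(S,z)\cap J)-|J|\mes S\big|
\end{equation}
is finite for a.e.\ $z$.
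\end{lemma}

\begin{proof}
By \eqref{eq:special}, the set $\Sigma(S,x)$ consists of the distinct numbers $k+\ip{\beta}{y-x}$, where $k\in\Z$ and $y\in S\cap(x+k\alpha+\Z^d)$. Hence
\[
\#(\Sigma(S,x)\cap[j,j+n))=n\mes S+D_n(S,x+j\alpha)+O(1),
\]
uniformly in $j$, $n$, and $x$ in a bounded set. It remains to note that \eqref{eq:disc} is a measurable, flow invariant function of $z$, and is therefore constant a.e.
\end{proof}

\section{Duality}\label{sec:dual}

In this section $S$ is any set of finite positive measure. We put $W^+=\bigcup[a_j,b_j)$ and $W^-=\bigcup(a_j,b_j]$, as in Theorem \ref{thm:window}, and $W$ stands for either of them.

\subsection{}
The position of the window does not matter.

\begin{lemma}\label{lem:shift}
If $E(\Lambda(\Gamma,W+\tau))$ is a Riesz basis in $L^2(S)$ for one $\tau\in\R$, then both systems $E(\Lambda(\Gamma,W^\pm+\tau))$ are Riesz bases for every $\tau$, with the same bounds.
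\end{lemma}

\begin{proof}
Shifting the window by $p_2(\gamma)$ translates the model set by $p_1(\gamma)$. So the hypothesis holds, with fixed bounds, for a dense set of shifts. The indicator of $W+\tau_n$ tends pointwise to that of $W^++\tau$ if $\tau_n$ increases strictly to $\tau$, and to that of $W^-+\tau$ if $\tau_n$ decreases strictly to $\tau$. Now apply Lemma \ref{lem:limit}.
\end{proof}

This already yields the arithmetical condition. One-sided limits at a boundary are compared in a similar way by Ortega-Cerd\`a \cite{OC}.

\begin{proof}[Proof of part \textup{(i)} of Theorem \ref{thm:window}]
Fix $\tau$ and put $\Lambda^\pm=\Lambda(\Gamma,W^\pm+\tau)$. The set $\Lambda^+\setminus\Lambda^-$ has one point for each $j$ with $a_j+\tau\in p_2(\Gamma)$. The set $\Lambda^-\setminus\Lambda^+$ has one point for each $j$ with $b_j+\tau\in p_2(\Gamma)$. By Lemma \ref{lem:shift}, both cardinalities equal the codimension of the closed span of $E(\Lambda^+\cap\Lambda^-)$. Thus every coset of $p_2(\Gamma)$ contains as many points $a_j$ as points $b_j$.
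\end{proof}

\subsection{}
The duality principle in \cite{MM} and \cite[Section 3]{GL} concerns Riemann measurable sets. Considering all $z$ at once removes this restriction.

\begin{theorem}\label{thm:dual}
The system $E(\Lambda(\Gamma,W))$ is a Riesz basis in $L^2(S)$ if and only if $E(\Sigma(S,z))$ is a Riesz basis in $L^2(W)$ for a.e.\ $z$. In this case the same bounds serve for a.e.\ $z$.
\end{theorem}

\begin{proof}
For a bounded function $F$ with bounded support on $S\times\R$, extended by zero, define
\[
TF(z,t)=\sum_{y\in z+\Gamma^*}F(y)e^{2\pi it\,p_2(y)},\qquad z\in X,\ t\in W.
\]
We decompose $T$ in two ways. First, restriction to the cosets of $\Gamma^*$ identifies $L^2(S\times\R)$ with $\int_X^\oplus\ell^2(\Sigma(S,z))\,dz$. Then $T$ acts on the fibres as the synthesis operators
\begin{equation}\label{eq:syn}
\ell^2(\Sigma(S,z))\to L^2(W),\qquad c\mapsto\sum c_\lambda e_\lambda.
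\end{equation}

Second, let $f_\tau(x)=\int F(x,s)e^{-2\pi i\tau s}ds$. The Fourier coefficient of $TF(\cdot,t)$ at $\gamma\in\Gamma$ is
\[
\widehat F(p_1(\gamma),p_2(\gamma)-t)=\ip{f_\tau}{e_{p_1(\gamma)}},\qquad\tau=p_2(\gamma)-t,
\]
and $t\in W$ means that $p_2(\gamma)\in W+\tau$. By the Plancherel theorem on $\R$ and on $X$, it follows that $T$ is unitarily equivalent to the direct integral, over $\tau\in\R$, of the analysis operators
\begin{equation}\label{eq:ana}
L^2(S)\to\ell^2(\Lambda(\Gamma,W+\tau)),\qquad f\mapsto\{\ip{f}{e_\lambda}\}.
\end{equation}

If $S$ is bounded, both families are uniformly bounded, and the essential supremum of the norms in each is $\|T\|$. For general $S$, each norm is the increasing limit of the norms for the sets $S\cap[-R,R]^d$. So if one family is essentially bounded then so is the other, and both represent the bounded extension of $T$.

A system is a Riesz basis with bounds $A,B$ exactly when its synthesis operator $U$, or equivalently its analysis operator, satisfies $A\le U^*U\le B$ and $A\le UU^*\le B$. A direct integral satisfies these inequalities if and only if almost all its fibres do. Hence they hold in \eqref{eq:syn} for a.e.\ $z$ if and only if they hold in \eqref{eq:ana} for a.e.\ $\tau$. By Lemma \ref{lem:shift}, the latter is equivalent to the case $\tau=0$.

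Finally, the optimal Riesz bounds of $E(\Sigma(S,z))$ are measurable and flow invariant, so they are constant a.e.
\end{proof}

\section{Almost periodic Riesz bases}\label{sec:ap}

\subsection{}
No lattice is involved in this section.

\begin{definition*}
A uniformly discrete set $\Sigma\subset\R$ is \emph{almost periodic} if for every $\eps>0$ there are $L\ge1$ and a relatively dense set of numbers $t$ such that
\begin{equation}\label{eq:ap}
\#\big(((\Sigma+t)\setminus\Sigma)\cap J\big)\le\eps|J|\qquad\text{whenever }|J|\ge L.
\end{equation}
\end{definition*}

\begin{theorem}\label{thm:ap}
Let $W$ be a finite union of bounded intervals. If $\Sigma$ is almost periodic and $E(\Sigma)$ is a Riesz basis in $L^2(W)$, then
\[
\sup_J\big|\#(\Sigma\cap J)-|J|\mes W\big|<\infty.
\]
\end{theorem}

The idea is to expand a sum with frequencies in $(\Sigma+t)\cap J$ in the basis $E(\Sigma)$. Only a sparse set of these frequencies lies outside $\Sigma$. We show that this prevents the coefficients from being supported far from $J$, and then we count dimensions.

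\subsection{}
To a finite nonempty set $Z\subset\R$ we attach the bounded positive weight
\[
w(x)=\sup_{r\ge1}\frac{\#(Z\cap[x-r,x+r])}{2r}.
\]
Directly from the definition,
\begin{equation}\label{eq:slow}
w(x)\le(1+|x-y|)\,w(y).
\end{equation}
Also $w\le Mf\le4w$, where $f=\sum_{\mu\in Z}\1_{[\mu-1,\mu+1]}$ and $M$ is the centered maximal operator.

By the Coifman--Rochberg theorem \cite{CR}, $(Mf)^{1/2}$ is an $A_1$ weight with an absolute constant. So the weights $w^{2s}$, $|s|\le1/4$, satisfy the $A_2$ condition with an absolute constant. By the Hunt--Muckenhoupt--Wheeden theorem \cite{HMW}, the Hilbert transform $H$ therefore satisfies
\begin{equation}\label{eq:hmw}
\|w^sHg\|_{L^2(\R)}\le C\|w^sg\|_{L^2(\R)},\qquad|s|\le1/4,
\end{equation}
where $C$ does not depend on $Z$ or $s$.

\begin{lemma}\label{lem:weight}
Let $\Sigma,\Sigma'\subset\R$ be $\delta$-separated. For complex $\zeta$ with $|\zeta|\le1/4$, the matrix
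\[
K_\zeta=\big(w(\lambda)^{-\zeta}\,\ip{e_\mu}{e_\lambda}_{L^2(W)}\,w(\mu)^\zeta\big)_{\lambda\in\Sigma,\,\mu\in\Sigma'}
\]
defines an operator $\ell^2(\Sigma')\to\ell^2(\Sigma)$ of norm at most $C_0=C_0(W,\delta)$.
\end{lemma}

\begin{proof}
Take a Schwartz function $\varphi$ with $\widehat\varphi=1$ on $-W$. For a finitely supported sequence $c$ on $\Sigma$ or $\Sigma'$, put $\Phi c=\sum c_\lambda\varphi(\cdot-\lambda)$. By \eqref{eq:slow}, for $|s|\le1/4$ we have
\[
w(x)^s|\Phi c(x)|\le\sum_\lambda w(\lambda)^s|c_\lambda|\,(1+|x-\lambda|)\,|\varphi(x-\lambda)|.
\]
Schur's test gives $\|w^s\Phi c\|_{L^2}\le C\|w^sc\|_{\ell^2}$.

Let $Q$ be the Fourier multiplier with symbol $\1_{-W}$. It is a finite linear combination of operators $g\mapsto e_\xi H(e_{-\xi}g)$, so it obeys \eqref{eq:hmw} with a constant depending on $W$. By Plancherel's theorem, for finitely supported $c$ on $\Sigma'$ and $b$ on $\Sigma$,
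\[
|\ip{K_0c}{b}|=|\ip{Q\Phi c}{\Phi b}|\le\|w^{-s}Q\Phi c\|\,\|w^s\Phi b\|\le C_0\|w^{-s}c\|\,\|w^sb\|.
\]
With $s=\Re\zeta$ this is the assertion.
\end{proof}

\subsection{}
The following lemma is the main step. The use of analyticity in the exponent of the weight goes back to Coifman, Rochberg and Weiss \cite{CRW}.

\begin{lemma}\label{lem:count}
Let $E(\Sigma)$ be a Riesz basis in $L^2(W)$. There is $\eps>0$ such that, whenever $t$ and $L$ satisfy \eqref{eq:ap},
\begin{equation}\label{eq:count}
\#((\Sigma+t)\cap J)\le\#\big(\Sigma\cap(J+[-L,L])\big)\qquad\text{for every }J.
\end{equation}
\end{lemma}

\begin{proof}
Let $A,B$ be the Riesz bounds, $\delta$ the separation of $\Sigma$, and $C_0\ge A$ the constant from Lemma \ref{lem:weight}. Put $\eta=A/(16C_0)$, and choose $\eps$ so that
\begin{equation}\label{eq:eps}
(4C_0/A)\,\eps^\eta<\sqrt{A/B}.
\end{equation}
Fix $J$. Let $\Sigma'=\Sigma+t$, $J'=J+[-L,L]$ and $Z=(\Sigma'\setminus\Sigma)\cap J$. If $Z$ is empty there is nothing to prove. Otherwise let $w$ be the weight attached to $Z$. By its definition and \eqref{eq:ap},
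\begin{equation}\label{eq:wsize}
w\ge\tfrac12\ \text{ on }Z,\qquad w\le\eps\ \text{ outside }J'.
\end{equation}

Let $K_\zeta$ be the matrix in Lemma \ref{lem:weight}, and $G_\zeta$ the same matrix with $\Sigma$ in place of $\Sigma'$. Then $G_0$ is the Gram matrix of $E(\Sigma)$, so $G_0\ge A$. The Schwarz lemma, applied to $\ip{(G_\zeta-G_0)c}{b}$ with $b,c$ finitely supported, gives $\|G_\zeta-G_0\|\le8C_0|\zeta|$. Hence $G_\eta$ is invertible, and $\|G_\eta^{-1}\|\le2/A$.

Let $c\ne0$ be a sequence supported on $\Sigma'\cap J$, and expand
\[
\sum_{\mu\in\Sigma'\cap J}c_\mu e_\mu=\sum_{\lambda\in\Sigma}b_\lambda e_\lambda\qquad\text{in }L^2(W).
\]
Both systems have the bounds $A,B$, so $\|b\|\ge\sqrt{A/B}\,\|c\|$. The terms with $\mu\notin Z$ already belong to $E(\Sigma\cap J)$. Therefore $b$ agrees outside $J$ with $G_0^{-1}K_0c'$, where $c'=c\1_Z$.

Put $h=G_\eta^{-1}K_\eta(w^{-\eta}c')$. By \eqref{eq:wsize}, $\|h\|\le(4C_0/A)\|c\|$. Multiplication by $w^\eta$ is a bounded operator, and
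\[
G_0(w^\eta h)=w^\eta G_\eta h=w^\eta K_\eta(w^{-\eta}c')=K_0c'.
\]
Thus $b=w^\eta h$ outside $J$. By \eqref{eq:wsize} and \eqref{eq:eps},
\[
\|b\1_{\Sigma\setminus J'}\|\le\eps^\eta\|h\|<\sqrt{A/B}\,\|c\|\le\|b\|.
\]
So $b$ does not vanish identically on $\Sigma\cap J'$. The linear map $c\mapsto b|_{\Sigma\cap J'}$ is therefore injective, and \eqref{eq:count} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ap}]
Take $\eps$ from Lemma \ref{lem:count}. Choose $L$ and $R$ so that every interval of length $R$ contains a number $t$ satisfying \eqref{eq:ap}. If $|J_1|=|J_2|$, then $J_1+t\subset J_2+[-R,R]$ for some such $t$. By \eqref{eq:count},
\[
\#(\Sigma\cap J_1)\le\#\big(\Sigma\cap(J_2+[-R-L,R+L])\big)\le\#(\Sigma\cap J_2)+C,
\]
where $C$ depends only on $R$, $L$ and the separation of $\Sigma$. The same holds with $J_1,J_2$ interchanged. By Landau's theorem, the mean value of $\#(\Sigma\cap J_2)$ over all translates $J_2$ of $J_1$ is $|J_1|\mes W$. The theorem follows.
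\end{proof}

\section{Compact and open sets}\label{sec:main}

\subsection{Proof of part (ii) of Theorem \ref{thm:window}}
By Theorem \ref{thm:dual}, the set $\Sigma=\Sigma(S,z)$ gives a Riesz basis in $L^2(W)$ for a.e.\ $z$. Fix such a $z$. Landau's theorem, applied to both bases, shows that $\Sigma$ has uniform density $\mes W=\mes S$. By Theorem \ref{thm:ap} and Lemma \ref{lem:brs}, it suffices to prove that $\Sigma$ is almost periodic.

Let $\eps>0$. Choose a finite union of cubes $S'$ with $|\mes S'-\mes S|<\eps$, such that $S'\supset S$ if $S$ is compact, and $S'\subset S$ if $S$ is open. One of the sets $\Sigma$ and $\Sigma'=\Sigma(S',z)$ contains the other. Hence their symmetric difference $\Delta$ has uniform density less than $\eps$.

Next choose $\rho>0$ and a finite union of cubes $U$, with $\mes U<\eps$, which contains the $\rho$-neighborhood of $\partial S'$. The numbers $t=p_2(\gamma^*)$ with $\gamma^*\in\Gamma^*$ and $|p_1(\gamma^*)|<\rho$ have positive uniform density, so they are relatively dense. For each of them $\Sigma'+t=\Sigma(S'+p_1(\gamma^*),z)$, and this set differs from $\Sigma'$ only within $\Sigma(U,z)$. Therefore
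\[
(\Sigma+t)\setminus\Sigma\subset(\Delta+t)\cup\Sigma(U,z)\cup\Delta.
\]
This gives \eqref{eq:ap} with $3\eps$ in place of $\eps$, and with $L$ independent of $t$. \qed

\subsection{Regularity of bounded remainder sets}
To apply Theorem GL in the converse direction, we need the following fact.

\begin{lemma}\label{lem:reg}
A compact or open BRS differs from a Riemann measurable set by a null set.
\end{lemma}

\begin{proof}
Since $S$ is a BRS, there is a real $g\in L^\infty(\T^d)$ with
\begin{equation}\label{eq:cohom}
\chi_S(x)-\mes S=g(x+\alpha)-g(x)\quad\text{a.e.}
\end{equation}
\cite[Proposition 2.3]{GL15}. By ergodicity of the rotation, for a.e.\ $x$ we have
\[
\inf_{n\ge1}D_n(S,x)=\essinf g-g(x),\qquad
\inf_{n\ge1}D_n(S,x-n\alpha)=g(x)-\esssup g.
\]
If $S$ is compact, both left-hand sides are upper semicontinuous. So $g$ agrees a.e.\ with an upper semicontinuous function $g^+$, and also with a lower semicontinuous function $g^-$. If $S$ is open, the same conclusion follows by taking suprema over $n$.

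The set $\{g^+<g^-\}$ is open and null, hence empty. Thus $g^-\le g^+$ everywhere, and both functions are continuous at each point where they agree. By \eqref{eq:cohom}, $\chi_S$ agrees a.e.\ with a function which is continuous a.e. Since $\chi_S$ is integer valued, almost every $x$ has a neighborhood in which $\chi_S(y)=\chi_S(x)$ for a.e.\ $y$.

For $y$ close to $x$, the numbers $\1_S(y+m)-\1_S(x+m)$, $m\in\Z^d$, are all nonpositive if $S$ is compact, and all nonnegative if $S$ is open. When their sum vanishes, each of them vanishes. So $\1_S$ is a.e.\ constant near almost every point.

For $j=0,1$, let $U_j$ be the set of points near which $\1_S=j$ a.e. These open sets are disjoint, and their union has full measure. Hence $U_1$ is Riemann measurable, and it differs from $S$ by a null set.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Condition (i) implies (ii) by Theorem \ref{thm:window} and Landau's theorem. Conversely, (ii) implies (i) by Lemma \ref{lem:reg} and Theorem GL. A Riemann measurable set is a BRS if and only if it has a decomposition as in (iii); this was proved in \cite{GL15}, see \cite[Theorem 5.3]{GL}. With Lemma \ref{lem:reg}, this shows that (ii) and (iii) are equivalent. \qed

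\section{Measurable sets}\label{sec:meas}

\subsection{Pavlov's theorem}
From now on $a=|I|$. Let $\Sigma\subset\R$ be uniformly discrete, let $\nu$ be its counting measure, and let $h$ be a primitive of $\nu-a$. Denote by $P$ the Poisson kernel with $\widehat P(\xi)=e^{-2\pi|\xi|/a}$, and by $\tilde v$ the conjugate function of $v$. We use Pavlov's characterization in the following form, see \cite[p.~286]{HNP} or \cite[Theorem A]{OS}.

\begin{theorem-p}
The system $E(\Sigma)$ is a Riesz basis in $L^2(I)$ if and only if $h\in\bmo(\R)$ and $P*h=u+\tilde v+\mathrm{const}$ for some real $u,v\in L^\infty(\R)$ with $\|u\|_\infty<1/4$.
\end{theorem-p}

Let $\ad$ be the Fourier multiplier with symbol $2\pi|\xi|$. It maps the Schwartz space continuously into $L^1$. So for bounded $v$ the distribution $\ad v$ is defined by duality, and it equals $(\tilde v)'$.

\begin{lemma}\label{lem:line}
Let $\kappa$ be any real, even Schwartz function with integral one. Then $E(\Sigma)$ is a Riesz basis in $L^2(I)$ if and only if
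\begin{equation}\label{eq:line}
\kappa*\nu-a=u'+\ad v
\end{equation}
as distributions, for some real $u,v\in L^\infty(\R)$ with $\|u\|_\infty<1/4$.
\end{lemma}

\begin{proof}
The even function $(\widehat\kappa(\xi)-\widehat P(\xi))/(2\pi|\xi|)$ is smooth on $[0,\infty)$, and decays rapidly there with all its derivatives. Two integrations by parts show that it is the Fourier transform of a real function $k$ with $|k(t)|\le C/(1+t^2)$. Hence $k*\nu$ is bounded, and
\[
\kappa*\nu-P*\nu=\ad(k*\nu).
\]
So replacing $\kappa$ by $P$ in \eqref{eq:line} changes only $v$. The necessity now follows by differentiating the identity in Theorem P.

Conversely, \eqref{eq:line} gives $\kappa*h=u+\tilde v+\mathrm{const}$, which is in $\bmo$. Since $|h(s)-h(t)|\le C(1+|s-t|)$, the function $h-\kappa*h$ is bounded. Thus $h\in\bmo$. Integrating the version of \eqref{eq:line} with $P$, we obtain the condition of Theorem P.
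\end{proof}

\subsection{Proof of Theorem \ref{thm:meas}}
Condition (ii) says that $\Sigma(S,z)$ is $\delta$-separated for a.e.\ $z$. It is necessary by Theorem \ref{thm:dual}, because a lower Riesz bound on $I$ gives a lower bound for the separation. So we assume (ii).

Let $\nu_z$ be the counting measure of $\Sigma(S,z)$. For $\kappa$ as in Lemma \ref{lem:line}, put $N(z)=\int\kappa\,d\nu_z$. Then $N\in L^\infty(X)$, and
\begin{equation}\label{eq:N}
N(z_t)=(\kappa*\nu_z)(t),\qquad
\widehat N(\gamma)=\widehat{\1}_S(p_1(\gamma))\,\widehat\kappa(p_2(\gamma)).
\end{equation}
We let $\partial$ and $\ad$ act on $X$ along the flow. Their multipliers are $-2\pi ip_2(\gamma)$ and $2\pi|p_2(\gamma)|$.

\smallskip
\emph{Sufficiency.} Take $\kappa\ge0$ with $\widehat\kappa$ supported in $[-1,1]$. Replace $u$ by $\int u(z_t)\kappa(t)\,dt$, and likewise $v$. This does not increase their norms. By (i) and \eqref{eq:crit}, the identity $N-a=\partial u+\ad v$ now holds for all Fourier coefficients. Hence, for each Schwartz function $\psi$, the function
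\[
z\mapsto\int\big[(N(z_t)-a)\psi(t)+u(z_t)\psi'(t)-v(z_t)\,\ad\psi(t)\big]\,dt
\]
has zero Fourier coefficients, and vanishes a.e. Letting $\psi$ run over a countable dense set, we get \eqref{eq:line} for a.e.\ $\nu_z$. Lemma \ref{lem:line} and Theorem \ref{thm:dual} show that $E(\Lambda)$ is a Riesz basis.

\smallskip
\emph{Necessity.} Take $\kappa$ with $\widehat\kappa=1$ on $[-1,1]$. By Theorem \ref{thm:dual} and Lemma \ref{lem:line}, for a.e.\ $z$ there are positive rationals $\theta<1/4$ and $C$ such that
\begin{equation}\label{eq:test}
\Big|\int(N(z_t)-a)\psi(t)\,dt\Big|\le\theta\|\psi'\|_1+C\big\|\ad\psi\big\|_1
\end{equation}
for all Schwartz functions $\psi$. For fixed $\theta$ and $C$, the set of such $z$ is measurable and flow invariant. By ergodicity, a single pair $\theta,C$ serves for a.e.\ $z$.

Let $\omega\ge0$ be a Schwartz function with integral one and with $\widehat\omega$ compactly supported. Put $\omega_R(t)=\omega(t/R)/R$. The $L^1$ norms of $\omega_R'$ and $\ad\omega_R$ are $O(1/R)$. For fixed $\xi\ne0$ and large $R$ we also have
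\[
\ad(e_\xi\omega_R)=e_\xi\cdot\big(2\pi|\xi|\,\omega_R-i\operatorname{sgn}(\xi)\,\omega_R'\big).
\]
Given a real trigonometric polynomial $\phi$ on $X$, apply \eqref{eq:test} to $\psi(t)=\phi(z_t)\omega_R(t)$. Integrating over $z$ and letting $R\to\infty$, we obtain
\[
\Big|\int_X(N-a)\phi\Big|\le\theta\|\partial\phi\|_{L^1(X)}+C\big\|\ad\phi\big\|_{L^1(X)}.
\]
The Hahn--Banach theorem in $L^1(X)\oplus L^1(X)$ provides real functions $u,v$, with $\|u\|_\infty\le\theta$ and $\|v\|_\infty\le C$, such that
\[
\int_X(N-a)\phi=-\int_Xu\,\partial\phi+\int_Xv\,\ad\phi
\]
for all such $\phi$. By \eqref{eq:N}, this gives (i) and (iii). \qed

\section{Measurable sets for which the equivalence fails}\label{sec:ex}

\subsection{Proof of part (i) of Theorem \ref{thm:ex}}
Since $a\in p_2(\Gamma)$, there is a parallelepiped $S_0$ of measure $a$ which is a BRS \cite[Theorem 5.5]{GL}. By Theorem GL, $E(\Lambda)$ is a Riesz basis in $L^2(S_0)$.

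Choose balls $O_k\subset S_0$, $k\ge1$, of diameter less than one. Take them so small that the sets $O_k+j\alpha$, $|j|\le2k$, are disjoint modulo $\Z^d$ for each $k$, and that $(8k+1)\mes O_k<2^{-k}\mes O_l$ for $l<k$. The sets
\[
Y_l=O_l\setminus\bigcup_{k>l}\ \bigcup_{|j|\le4k}(O_k+j\alpha+\Z^d)
\]
have positive measure. All the sets $Y_k+j\alpha$, with $k\ge1$ and $|j|\le2k$, are disjoint modulo $\Z^d$.

Choose $m_k\in\Z^d$ so that the sets $Y_k+k\alpha+m_k$ lie in a fixed bounded set disjoint from $S_0$. Define
\[
S_1=\Big(S_0\setminus\bigcup_kY_k\Big)\cup\bigcup_k(Y_k+k\alpha+m_k).
\]
Then $\chi_{S_1}(x)-\chi_{S_0}(x)=g(x)-g(x+\alpha)$, where $g=\sum_k\sum_{j=1}^k\chi_{Y_k+j\alpha}$ takes only the values $0$ and $1$. So $S_1$ is a BRS of measure $a$.

Suppose that $E(\Lambda)$ is a Riesz basis in $L^2(S_1)$. By Theorem \ref{thm:dual}, we can pick $x_k\in Y_k$ such that $\Sigma(S_0,x_k)$ and $\Sigma(S_1,x_k)$ give Riesz bases in $L^2(I)$, with bounds independent of $k$. Among the points $x_k+n\alpha+m$ with $|n|<k$, only $x_k$ lies in the symmetric difference of $S_0$ and $S_1$. Hence, on an interval $[-k+C,k-C]$, the set $\Sigma(S_1,x_k)$ is obtained from $\Sigma(S_0,x_k)$ by deleting the point $0$.

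All these sets lie in $\Sigma(V,0)$ for a large ball $V$. Passing to a subsequence and using Lemma \ref{lem:limit}, we get two Riesz bases, one of which is obtained from the other by deleting an element. This is impossible. \qed

\subsection{Proof of part (ii) of Theorem \ref{thm:ex}}
We first construct an unbounded function on $X$ which varies slowly along the flow and has a bounded conjugate. Put $\eps=1/20$, $r_k=1-\exp(-4^k)$ and
\[
\Phi_k(z)=-2^{-k}\log\big(1-r_ke^{2\pi i\ip{\gamma_k}{z}}\big),\qquad k\ge1.
\]
Here $\gamma_k\in\Gamma$, and $p_2(\gamma_k)$ is negative and so small that $|\partial\Phi_k|\le2^{-k}\eps a$. The continuous function $\Re\Phi_k$ has mean zero, is at least $-2^{-k}\log2$, and has maximum $2^k$. Also $|\Im\Phi_k|\le2^{-k}\pi/2$.

It follows that $F=\sum\Re\Phi_k$ is finite on a flow invariant set of full measure, is not essentially bounded, and satisfies $|\partial F|\le\eps a$. The function $v=-\sum\Im\Phi_k$ is bounded. Since $t\mapsto\Phi_k(z_t)$ has only positive frequencies, we have $\partial F=\ad v$ along every orbit on which $F$ is finite.

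Choose $\gamma_0\in\Gamma$ with $p_2(\gamma_0)=-a$. For $z$ with $F(z)<\infty$, the function
\[
\vartheta(t)=\ip{\gamma_0}{z}+at+F(z_t)
\]
satisfies $|\vartheta'-a|\le\eps a$, and its value modulo one depends only on $z_t$. Let $t_j$ be the solution of $\vartheta(t_j)=j$, for $j\in\Z$.

Since $p_2(\Gamma^*)$ is dense and $X$ is compact, there is a ball $V$ such that every $\Sigma(V,z)$ meets every interval of length $\eps/a$. Let $\lambda_j$ be the first point of $\Sigma(V,z)$ in $[t_j,\infty)$. Then $\lambda_j\le t_j+\eps/a<t_{j+1}$.

Let $S_2$ be the set of $x\in V$ such that, for $z=(x,0)$, the value $F(z)$ is finite and one of the $\lambda_j$ equals $0$. The last condition means that $\lfloor\vartheta\rfloor$ increases between the preceding point of $\Sigma(V,x)$ and $0$, so $S_2$ is a Borel set. The construction commutes with the flow. Therefore $\Sigma(S_2,z)=\{\lambda_j\}$ whenever $F(z)<\infty$.

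For this sequence, a primitive of $\nu-a$ is
\begin{equation}\label{eq:hF}
h(t)=F(z_t)+r(t),\qquad r(t)=\tfrac12-\{\vartheta(t)\}-\sum_j\1_{[t_j,\lambda_j)}(t),
\end{equation}
where the braces denote the fractional part. The integral of $(\frac12-\{\vartheta\})\vartheta'$ over $[t_j,t_{j+1}]$ is zero. So the mean of $r$ over this interval is at most $\eps/2+\eps(1+\eps)<3\eps$ in modulus. Subtracting these means, we can write $r=q_1+q_2'$, where $|q_1|\le3\eps$ and $q_2$ is bounded. For a sufficiently wide Gaussian $\kappa$ we get
\[
\|\kappa*r\|_\infty\le3\eps+\|q_2\|_\infty\|\kappa'\|_1<1/4.
\]
Since $\kappa*\nu-a=(\kappa*r)'+\ad(\kappa*v)$ along the orbit, Lemma \ref{lem:line} and Theorem \ref{thm:dual} show that $E(\Lambda)$ is a Riesz basis in $L^2(S_2)$. In particular $\mes S_2=a$.

By ergodicity, $F$ is unbounded on almost every orbit. By \eqref{eq:hF} and Lemma \ref{lem:brs}, $S_2$ is not a BRS. \qed

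\section{Discrepancy with bounded mean oscillation}\label{sec:bmo}

\subsection{}
We now prove Theorem \ref{thm:bmo}. Step functions of the form used below are known to provide coboundaries with unbounded, square integrable transfer functions; see \cite{CM} and the references there. Here we estimate the mean oscillation along every orbit.

Write $\|x\|$ for the distance from $x$ to $\Z$. Choose positive integers $q_k$, with fractional parts $\delta_k=\{q_k\alpha\}$, such that $\delta_1<1/10$, $q_{k+1}\ge4q_k$ and
\begin{equation}\label{eq:q}
10\,\delta_{k+1}<\|n\alpha\|\qquad\text{for }1\le n\le2^kq_k.
\end{equation}
In particular $\delta_{k+1}<\delta_k/10$. For $k\ge0$ put
\[
s_k=\delta_1+\dots+\delta_k,\qquad r_k=\delta_{k+1}+\delta_{k+3}+\cdots.
\]
Then $0<r_k<2\delta_{k+1}$ and $r_k=\delta_{k+1}+r_{k+2}$. Define
\[
S=[0,r_0)\cup[r_0+r_1,\,1+r_1).
\]

\subsection{}
We claim that $r_0,r_1\notin\Z\alpha+\Z$. Suppose that one of them is congruent to $n_0\alpha$ modulo one. Then for all $k$ of the corresponding parity, $r_k$ is congruent to $n\alpha$, where $n=n_0-q_{k-1}-q_{k-3}-\cdots$. For large $k$ we have $0<|n|\le q_k$, which contradicts \eqref{eq:q}.

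By Oren's theorem \cite{Oren}, a finite union of disjoint intervals is a BRS only if its left and right endpoints can be matched so that the differences lie in $\Z\alpha+\Z$. The endpoint $0$ has no match, so $S$ is not a BRS. For a Riemann measurable set, bounded discrepancy at a single point implies the BRS property \cite[Proposition 2.2]{GL15}. Hence $\{D_n(S,x)\}$ is unbounded for every $x$.

\subsection{}
On the circle, define
\[
f_k=\1_{[s_k,\,s_k+r_k)}-\1_{[s_k,\,s_k+r_k)+r_{k+1}},\qquad J_k=[s_{k-1},\,s_{k-1}+r_k).
\]
Then $f_0=\chi_S-\mes S$. Comparing the jumps of these functions of mean zero, we find that $f_{k-1}-f_k=\1_{J_k}-\1_{J_k+\delta_k}$. Hence
\[
f_{k-1}(x)-f_k(x)=g_k(x+\alpha)-g_k(x),\qquad g_k(x)=\sum_{j=1}^{q_k}\1_{J_k}(x-j\alpha).
\]

Consider a block of $\ell$ consecutive values of $n$, and let $K$ be the least index with $q_K\ge\ell$. Up to a term independent of $n$,
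\begin{equation}\label{eq:split}
D_n(S,x)=\sum_{k<K}g_k(x+n\alpha)+g_K(x+n\alpha)+\sum_{j=0}^{n-1}f_K(x+j\alpha).
\end{equation}

By \eqref{eq:q}, successive visits of an orbit to $J_k$ are more than $2^kq_k$ steps apart. So $0\le g_k\le1$, and the mean of $g_k(x+n\alpha)$ over the block is at most $2^{-k}+2q_k/\ell$. Since $q_{K-1}<\ell$ when $K>1$, the first sum in \eqref{eq:split} has mean at most $4$.

The function $f_K$ is bounded by one, and is supported on an arc of length $r_K+r_{K+1}<10\delta_{K+1}$. The orbit visits this arc at most once during the block. So the last sum in \eqref{eq:split} varies by at most one there.

Altogether, on every block the mean distance of $D_n(S,x)$ from a suitable constant is at most $6$. This proves Theorem \ref{thm:bmo}. \qed

\section{Remarks. Open problems}\label{sec:open}

\subsection{}
When the window consists of several intervals, Theorem \ref{thm:window} gives only necessary conditions. We do not know which bounded remainder sets then admit $E(\Lambda(\Gamma,W))$ as a Riesz basis.

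\subsection{}
In Section \ref{sec:ap} the structure of $W$ enters only through the weighted estimate for the multiplier $\1_{-W}$. Does Theorem \ref{thm:ap} hold for every Riemann measurable $W\subset\R$? The case of windows in $\R^m$, $m\ge2$, also remains open.

\end{document}
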